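\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{The exact scope of the MacWilliams theorem for matrix codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the identities of Delsarte and Ravagnani, the rank distribution of a matrix code over a finite field determines that of its dual. We extend this to an equivalence over every finite commutative local ring. An invariant that is additive on block-diagonal sums determines the dual rank distribution if and only if the ring is Frobenius and the invariant classifies matrices up to equivalence, and then explicit identities hold. For codes with many blocks we characterize the weights on any finite module over a finite local ring that respect duality. We also list all functions of the rank that respect duality. This settles a problem of Wood for arbitrary positive integer weights on finite fields and chain rings, and for weights of maximal symmetry on matrix rings.
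\end{abstract}

\section{Introduction}

A \emph{code} over a finite commutative ring $R$ is a submodule $C\subseteq R^{k\times m}$. Its dual $C^\perp$ is taken with respect to $\langle M,N\rangle=\operatorname{Tr}(MN^t)$. Let $R=\F_q$, and let $(A_i)$ and $(B_j)$ be the rank distributions of $C$ and $C^\perp$. The main theorem of Ravagnani \cite[Theorem 31]{R}, equivalent to Delsarte's identities \cite{D}, is
\begin{equation}\label{rav}
\sum_i A_i\gb{k-i}{\nu}_q=\frac{|C|}{q^{m\nu}}\sum_j B_j\gb{k-j}{\nu-j}_q\qquad(0\le\nu\le k).
\end{equation}
In particular $(A_i)$ determines $(B_j)$. We determine how far this theorem extends when the field is replaced by a local ring, the rank by another invariant, or one matrix by many blocks.

\subsection*{Best previous results}

\emph{Rings.} Blanco-Chac\'on, Boix, Greferath and Hieta-aho \cite{BBGH} carried Ravagnani's argument over to free codes over chain rings (see also Example \ref{ex}). Xu, Kan and Han \cite{XKH} proved that over a Frobenius ring the distribution of the isomorphism classes of column modules in $C$ determines the one in $C^\perp$. For chain rings that are not fields, and $k,m\ge2$, they showed that the rank partition is not Fourier-reflexive, because its dual partition is the partition into equivalence classes. That is a statement about character sums. It does not by itself give $R$-linear codes, still less free ones, with equal distributions whose duals have different distributions.

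\emph{Many blocks.} Byrne, Gluesing-Luerssen and Ravagnani \cite{BGR} proved identities for the list of ranks of the blocks, and showed by example that there are none for the sum of the ranks. Wood asked which weights \emph{respect duality}, meaning that in every length the weight enumerator of a linear code determines that of its dual. In \cite{W24} he excluded many weights of maximal symmetry on chain rings and matrix rings. He obtained the full answer for $M_2(\F_q)$, and settled the homogeneous weight on $M_k(\F_q)$. In \cite{W26} he excluded the weights on $\F_q$ that satisfy several symmetry, nondegeneracy and genericity conditions.

\subsection*{One block}

Let $R$ be a finite commutative local ring. Two matrices have the same \emph{type} if, after padding with zero rows and columns, they satisfy $M'=PMQ$ with $P,Q$ invertible. Types form a commutative monoid under the block-diagonal sum $\oplus$. An \emph{invariant} is a function on types. It is
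\begin{itemize}
\item \emph{additive} if it is a homomorphism to some commutative monoid;
\item \emph{proper} if it takes each value on finitely many types;
\item \emph{complete} if it is injective.
\end{itemize}
The \emph{rank} of $M$ is the least number of generators of its column module $\im M$. The rank and the length of $\im M$ are additive and proper. Over a field the rank is complete.

We say that $\rho$ \emph{determines the dual $\rho'$-distribution} if, for all $k,m$, any two codes in $R^{k\times m}$ with the same $\rho$-distribution have duals with the same $\rho'$-distribution. No formula, linear or otherwise, is assumed.

For finite modules $Z,X$, let $\gb ZX$ be the number of submodules of $Z$ with quotient isomorphic to $X$. For $X\cong R^k/U$ put $X^\sharp=R^k/U^\perp$. For $M\in R^{k\times m}$ put
\[h_X(M)=|MX^m|^{-1},\]
where $MX^m\subseteq X^k$ is the image of $M$ acting on columns with entries in $X$. Let $\mu$ denote the M\"obius function of a submodule lattice.

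\begin{main}\label{A}
Let $R$ be a finite commutative local ring.
\begin{enumerate}
\item[(i)] Suppose that $R$ is Frobenius and $C\subseteq R^{k\times m}$ is a code. For every quotient $X$ of $R^k$,
\begin{equation}\label{mom}
\sum_{M\in C}\gb{\coker M}{X}=\frac{|C|}{|X|^m}\sum_{N\in C^\perp}\gb{\coker N}{X^\sharp}.
\end{equation}
For every finite module $Y$, the number of $N\in C^\perp$ with $\im N\cong Y$ is
\begin{equation}\label{expl}
\frac1{|C|\,|\Aut Y|}\sum_{U,V\le Y}\mu(U,Y)\,\mu(0,V)\,|U|^m\,|Y/V|^k\sum_{M\in C}h_{(U+V)/V}(M).
\end{equation}
\item[(ii)] Let $\rho$ be any additive invariant and $\rho'$ any proper invariant. Then $\rho$ determines the dual $\rho'$-distribution if and only if $R$ is Frobenius and $\rho$ is complete. If $R$ is Frobenius and $\rho$ is not complete, then for every large $n$ there is a counterexample consisting of two codes in $R^{n\times n}$, both isomorphic to $R^2$.
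\end{enumerate}
\end{main}

For $R=\F_q$ and $X=\F_q^\nu$, identity \eqref{mom} is \eqref{rav}. Over a chain ring its coefficients are products of powers of $q$ and Gaussian coefficients, by the classical count of submodules \cite{HL}.

\begin{corollary}\label{chain}
A finite commutative local ring $R$ has a proper additive invariant $\rho$, with values in $\Z^r$, that determines the dual $\rho$-distribution if and only if $R$ is a chain ring of length at most $r$. For $r=1$ the only examples are the nonzero multiples of the rank over a field.
\end{corollary}

\subsection*{Many blocks}

A \emph{weight} on a finite abelian group $A$ is an integer-valued function that is zero at the identity and positive elsewhere. It is extended additively to $A^n$. Let $w$ be a weight on $A$ and $v$ a weight on the character group $\widehat A$. For $C\le A^n$ let $C^\perp\le\widehat A^{\,n}$ be its annihilator, and put
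\[W_C=\sum_{x\in C}t^{w(x)},\qquad V_{C^\perp}=\sum_{b\in C^\perp}t^{v(b)},\qquad K_a=\sum_{b\in\widehat A}b(a)\,t^{v(b)}\quad(a\in A).\]
Over a Frobenius ring, a generating character identifies the annihilator of a linear code with its usual dual \cite{W99}. The next theorem therefore covers matrix blocks $A=R^{k\times m}$, and Wood's setting $A=R$, $v=w$. Rescaling $w$ or $v$ does not affect its condition (a).

\begin{main}\label{B}
Let $R$ be a finite local ring, not necessarily commutative, and $A\ne0$ a finite left $R$-module. Let $w$ and $v$ be weights on $A$ and $\widehat A$, each with values of greatest common divisor $1$. Put $d=\max_A w$ and $s=|A|^{1/d}$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $n$, the polynomial $W_C$ determines $V_{C^\perp}$ among submodules $C\subseteq A^n$.
\item[(b)] For every $n$ and every submodule $C\subseteq A^n$,
\[V_{C^\perp}=\frac1{|C|}\sum_{x\in C}(1+(s-1)t)^{nd-w(x)}(1-t)^{w(x)}.\]
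\item[(c)] There is a unit $u\in R$ with $K_a=(1+(s-1)t)^{d-w(ua)}(1-t)^{w(ua)}$ for all $a\in A$.
\end{enumerate}
When they hold, $s$ is an integer.
\end{main}

Condition (c) is a finite check on the alphabet. For example, on a prime field it forces $d=1$, so only multiples of the Hamming weight respect duality.

Matrix rings are not local and need a separate argument.

\begin{main}\label{C}
Let $k,m\ge2$, and let $w(M)=w_{\rk M}$ be a weight on $A=\F_q^{k\times m}$ that depends only on the rank. Then $W_C$ determines $W_{C^\perp}$ among left $M_k(\F_q)$-submodules $C\subseteq A^n$, for every $n$, if and only if
\begin{itemize}
\item $w$ is constant on the nonzero matrices, or
\item $q=k=m=2$ and $w_1=2w_2$.
\end{itemize}
The same classification holds for $\F_q$-linear codes.
\end{main}

For $k=m$, Wood's dual is the blockwise transpose of the trace dual. So Theorem \ref{C} extends his classification from $M_2(\F_q)$ to every $M_k(\F_q)$.

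\paragraph{What is new.} The main new results are the necessity in Theorem \ref{A}(ii), Corollary \ref{chain}, the implications from (a) in Theorem \ref{B}, and the necessity in Theorem \ref{C}. The sufficiency in Theorem \ref{A}(ii) is due to \cite{XKH}, and part (i) gives explicit forms of it. The index set in \eqref{expl} does not depend on $k$ and $m$, which is what makes the converse provable. The two positive cases of Theorem \ref{C} are known \cite{W24}. The idea of building codes with equal enumerators by redistributing weights among orbits of codewords is Wood's \cite{W24,W26}. Our necessity results use large matrices or long codes, and we do not classify what happens in each fixed size.

\section{The identities}

In this section and the next, $R$ is a finite commutative local ring with maximal ideal $J$ and residue field $\F_q$. All modules are finite. The ring is Frobenius exactly when $\soc R=\operatorname{ann}J$ has dimension one over $\F_q$. In that case we use the following standard facts \cite{W99}.
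\begin{itemize}
\item The socle lies in every nonzero ideal, and some character $\chi$ of $(R,+)$ is nontrivial on every nonzero ideal.
\item $\Hom(-,R)$ is an exact duality, and every module embeds in a free module.
\item A submodule $C\subseteq R^n$ satisfies $|C||C^\perp|=|R|^n$. The sum $\sum_{x\in C}\chi(\langle x,y\rangle)$ is $|C|$ for $y\in C^\perp$ and $0$ otherwise.
\end{itemize}
For the rest of this section, $R$ is Frobenius.

\begin{lemma}\label{orbit}
Any two surjections $R^m\to Y$ differ by an automorphism of $R^m$, and any two injections $Y\to R^k$ differ by an automorphism of $R^k$. Hence $M\mapsto\im M$ identifies types with isomorphism classes of modules.
\end{lemma}

\begin{proof}
Fix minimal generators $y_1,\dots,y_r$ of $Y$. Given a surjection, lift them to $R^m$. The lifts are independent modulo $J$, so they extend to a basis. After subtracting combinations of the lifts, the other basis vectors map to $0$. So every surjection sends some basis to $(y_1,\dots,y_r,0,\dots,0)$. This proves the first assertion, and the second is its dual. A matrix with image isomorphic to $Y$ is a surjection onto $Y$ followed by an injection, and every module occurs as an image.
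\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
For \eqref{mom} we use Ravagnani's double count. By Lemma \ref{orbit}, the submodules $U$ with $R^k/U\cong X$ form one $\mathrm{GL}_k(R)$-orbit. The map $U\mapsto U^\perp$ sends orbits bijectively to orbits, so $X^\sharp$ is well defined. View $U^m$ as the code of matrices with columns in $U$. Then $(C\cap U^m)^\perp=C^\perp+(U^\perp)^m$ and $|U^\perp|=|X|$, so
\[|C\cap U^m|=\frac{|C|}{|X|^m}\,|C^\perp\cap(U^\perp)^m|.\]
Summing over the orbit gives \eqref{mom}.

For \eqref{expl}, each $N$ with $\im N\cong Y$ can be written in exactly $|\Aut Y|$ ways as $N_{ij}=\beta_i(\alpha_j)$, where $\alpha_1,\dots,\alpha_m$ generate $Y$ and $\beta_1,\dots,\beta_k\in\Hom(Y,R)$ have zero common kernel. M\"obius inversion on the span of the $\alpha_j$ and on the common kernel of the $\beta_i$ gives
\[|\Aut Y|\sum_{\im N\cong Y}\chi(\langle M,N\rangle)
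=\sum_{U,V\le Y}\mu(U,Y)\mu(0,V)\sum_{\alpha\in U^m}\ \sum_{\beta\in\Hom(Y/V,R)^k}\chi\Big(\sum_i\beta_i((M\alpha)_i)\Big).\]
The values of all homomorphisms $Y/V\to R$ at a fixed nonzero element form a nonzero ideal. So the sum over $\beta$ is $|Y/V|^k$ if $M\alpha\in V^k$, and is $0$ otherwise. The number of $\alpha\in U^m$ with $M\alpha\in V^k$ is $|U|^mh_{(U+V)/V}(M)$. Averaging over $M\in C$ proves \eqref{expl}.
\end{proof}

The positive number $h_X(M)$ depends only on the type of $M$. It is multiplicative under direct sums, both in $M$ and in $X$.

\begin{lemma}\label{sep}
If $h_X(M)=h_{X'}(M)$ for all $M$, then $X\cong X'$. If $h_X(M)=h_X(M')$ for all $X$, then $M$ and $M'$ have the same type.
\end{lemma}

\begin{proof}
The first part is Lov\'asz's counting argument \cite{L}. The $1\times1$ identity matrix gives $|X|$. The kernel of $M$ on $X^m$ is $\Hom(\coker M^t,X)$, and every module is a cokernel. So $h_X$ determines $|\Hom(Z,X)|$ for all $Z$. Since $|\Hom(Z,X)|=\sum_{V\le Z}|\Inj(Z/V,X)|$, by induction it determines the number $|\Inj(Z,X)|$ of injections. Taking $Z=X$ shows that $X$ embeds in $X'$, and $|X|=|X'|$.

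For the second part, $h_{\im N}(M)^{-1}$ is the number of matrices of the form $MTN^t$. Transposition gives $h_{\im N}(M)=h_{\im M}(N)$. Hence $h_{\im M}=h_{\im M'}$, and the first part and Lemma \ref{orbit} apply.
\end{proof}

\section{The converse for one block}

\begin{lemma}\label{swap}
Let $R$ be Frobenius with $\soc R=R\sigma$. Put $\Delta=\diag(c)_{c\in R}$ and $\Sigma=\sigma I_{|R|}$. For any matrices $M,M'$ and every large $n$, there are codes $C,D\subseteq R^{n\times n}$, both isomorphic to $R^2$, such that every complex function $h$ on types satisfies
\[\sum_Ch-\sum_Dh=|R^\times|\Big(h(M\oplus\Delta\oplus\Sigma)-h(M\oplus\Delta)-h(M'\oplus\Delta\oplus\Sigma)+h(M'\oplus\Delta)\Big).\]
\end{lemma}

\begin{proof}
For $x,y\in R$ put
\[E_0(x,y)=\diag(yc)_{c\in R},\qquad E_1(x,y)=\diag(x\sigma+yc)_{c\in R}.\]
If $y\ne0$ or $x\in J$, then $x\sigma\in yR$. The two diagonals are then permutations of each other. Define
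\begin{align*}
C&=\{xM\oplus yM'\oplus E_1(x,y)\oplus E_0(y,x): x,y\in R\},\\
D&=\{xM\oplus yM'\oplus E_0(x,y)\oplus E_1(y,x): x,y\in R\},
\end{align*}
padded with zeros to size $n\times n$. Both parametrizations are linear and injective. The two words with parameter $(x,y)$ have the same type unless $(x,y)$ is $(u,0)$ or $(0,u)$ for a unit $u$.

At $(u,0)$ the types in $C$ and $D$ are $M\oplus\Delta\oplus\Sigma$ and $M\oplus\Delta$. At $(0,u)$ they are $M'\oplus\Delta$ and $M'\oplus\Delta\oplus\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Sufficiency follows from \eqref{expl} and Lemma \ref{orbit}.

\emph{Suppose that $R$ is not Frobenius.} Choose a two-dimensional subspace $S\subseteq\soc R$, and let $n=q^4$. Consider two lists $\lambda_1,\dots,\lambda_n$ in $\operatorname{End}_{\F_q}(S)$. The first contains every endomorphism once. The second contains every element of a subalgebra isomorphic to $\F_{q^2}$ exactly $q^2$ times. Each list defines a code
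\[\{\diag(\lambda_1x,\dots,\lambda_nx):x\in S\}.\]
In both codes, every nonzero word has each element of $S$ exactly $q^2$ times on its diagonal. So the codes have the same type distribution. The dual is the kernel of $N\mapsto\sum_i\overline{N_{ii}}\lambda_i$, where the bar denotes reduction modulo $J$. It has index $q^4$ for the first list and $q^2$ for the second. The duals have different sizes, and hence different $\rho'$-distributions.

\emph{Suppose that $R$ is Frobenius and $\rho$ is not complete.} Take $M,M'$ of different types with $\rho(M)=\rho(M')$. By Lemma \ref{sep}, some $h_{X_0}$ separates them. By multiplicativity, $h_R$ or $h_{X_0\oplus R}$ also separates them. Thus there is a module $X$ with a free summand $R$, and so with $\sigma X\ne0$, such that
\begin{equation}\label{goodX}
h_X(M)\ne h_X(M'),\qquad h_X(\Sigma)\ne1.
\end{equation}

Regard $\rho'$ as a function on modules, and let $\mathcal Y$ be the finite set of isomorphism classes $Y$ with $\rho'(Y)=\rho'(X)$. Let $\mathcal Z$ be the finite set of classes of their subquotients. By \eqref{expl}, for $C\subseteq R^{n\times n}$ the number of words of $C^\perp$ with $\rho'$-value $\rho'(X)$ is
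\[b(C)=\frac1{|C|}\sum_{Z\in\mathcal Z}a_Z(n)\sum_Ch_Z,\]
where
\[a_Z(n)=\sum_{Y\in\mathcal Y}\ \sum_{\substack{U,V\le Y\\(U+V)/V\cong Z}}\frac{\mu(U,Y)\mu(0,V)}{|\Aut Y|}\,\big(|U|\,|Y/V|\big)^n.\]

We claim that $a_X(n)\ne0$ for all large $n$. Every term of $a_X(n)$ has $|U|\ge|X|$ and $|Y/V|\ge|X|$. Both are equalities exactly when $Y=U\oplus V$. In that case the intervals $[U,Y]$ and $[0,V]$ are isomorphic, so $\mu(U,Y)\mu(0,V)$ is a square. The term $Y=U=X$, $V=0$ is positive. Hence the coefficient of $(|X|^2)^n$ is positive. A nontrivial finite combination of exponentials with distinct positive bases is nonzero for large $n$, which proves the claim.

By Lemma \ref{sep}, the $h_Z$ with $Z\in\mathcal Z$ are distinct characters of the monoid of types. They are therefore linearly independent, and they remain so on some finite set $\mathcal L$ of matrices. Take $n$ large. For each $L\in\mathcal L$, apply Lemma \ref{swap} to $L\oplus M$ and $L\oplus M'$, obtaining codes $C_L,D_L$. Since $\rho$ is additive, these two codes have the same $\rho$-distribution. On the other hand,
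\[b(C_L)-b(D_L)=\frac{|R^\times|}{|R|^2}\sum_{Z\in\mathcal Z}a_Z(n)\,h_Z(\Delta)\,\big(h_Z(\Sigma)-1\big)\big(h_Z(M)-h_Z(M')\big)\,h_Z(L).\]
The coefficient of $h_X(L)$ is nonzero, by \eqref{goodX} and the claim. By independence, $b(C_L)\ne b(D_L)$ for some $L\in\mathcal L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}]
By Theorem \ref{A}, such an invariant exists exactly when $R$ is Frobenius and the monoid of types embeds in $\Z^r$. By Lemma \ref{orbit} and the Krull--Schmidt theorem, this monoid is free on the indecomposable modules. So it embeds exactly when there are at most $r$ of them. A chain ring of length $\ell$ is Frobenius and has $\ell$ indecomposable modules. A commutative local ring whose ideals are not totally ordered has indecomposable finitely presented modules needing arbitrarily many generators \cite{War}. Over a field, every additive integer invariant is a multiple of the rank.
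\end{proof}

\begin{example}\label{ex}
For the rank itself, small examples exist. Over $\Z/4$ the free codes
\[\left\{\begin{pmatrix}x&y&0\\2y&2x+2y&0\end{pmatrix}\right\},\qquad
\left\{\begin{pmatrix}x&y&0\\0&0&y\end{pmatrix}\right\}\]
both have rank distribution $(1,3,12)$. Each dual has $24$ words with image $\Z/4$, but the duals have $9$ and $5$ words with image $\Z/2$. So they have $33$ and $29$ words of rank one.

The sums over free submodules in \cite{BBGH} correspond to \eqref{mom} with $X$ free. The arXiv version of that paper rewrites them in terms of the rank distribution, using a count that is valid only for free column modules. In $(\Z/4)^2$, the vector $(1,0)$ lies in one free submodule of rank one, while $(2,0)$ lies in two. These sums must therefore be read as functions of the type distribution.
\end{example}

\section{Proof of Theorem \ref{B}}

The group $\Gamma=1+t\mathbb C[[t]]$ is torsion-free, and its elements have unique roots of every order in $\Gamma$. For $x\in A^n$ put $G(x)=\prod_i(K_{x_i}/K_0)\in\Gamma$. Orthogonality of characters gives
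\begin{equation}\label{poisson}
V_{C^\perp}=\frac{K_0^n}{|C|}\sum_{x\in C}G(x).
\end{equation}
Since $uC=C$ for every unit $u$, (c) implies (b). Clearly (b) implies (a). Assume (a). By \eqref{poisson}, two codes with the same length and the same $W$ have the same sum $\sum G$.

Let $J$ be the maximal ideal of $R$, with $R/J=\F_q$. Choose $0\ne\sigma\in A$ with $J\sigma=0$. Define an $R$-linear map $z:\F_q\to A^q$ by $z(y)=(yc\sigma)_{c\in\F_q}$. For $y\ne0$, the values $\omega=w(z(y))>0$ and $\gamma=G(z(y))$ do not depend on $y$. We have $K_0(1)=|A|$ and $K_a(1)=0$ for $a\ne0$. So the rational function $\gamma$ vanishes at $t=1$, and $g=\gamma^{1/\omega}\in\Gamma$ is not $1$. Every concatenation $x$ of words $z(y)$ satisfies $G(x)=g^{w(x)}$.

\begin{lemma}\label{rigid}
For every submodule $C\subseteq A^n$, the multisets $\{G(x):x\in C\}$ and $\{g^{w(x)}:x\in C\}$ are equal.
\end{lemma}

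\begin{proof}
We use induction on $|C|$, the case $C=0$ being clear. Since $R$ is local, there is an $R$-linear surjection $\varphi:C\to\F_q$. Let $C'$ be its kernel, and put
\[P(T)=\sum_{x\in C\setminus C'}T^{w(x)},\qquad Q(T)=\sum_{x\in C'}T^{w(x)},\qquad E(T)=T^{-L}(1-T)^2,\]
where $L>2+\max(\deg P,\deg Q)$.

A \emph{point} will mean a one-dimensional subspace of $\F_q^r$. Let $H$ be the hyperplane $y_1=0$. For large $r$ there are functions $\tau,\tau'$ from points to positive integers with
\begin{equation}\label{tags}
\sum_{p\not\subseteq H}\big(T^{-\tau(p)}-T^{-\tau'(p)}\big)=(q-1)QE,\qquad
\sum_{p\subseteq H}\big(T^{-\tau(p)}-T^{-\tau'(p)}\big)=-PE.
\end{equation}
Indeed, each right side has integer coefficients of sum zero and only negative exponents. It is thus a finite sum of differences $T^{-a}-T^{-b}$ with $a,b>0$. Use one point for each difference, and set $\tau=\tau'=1$ on the other points. Differentiating \eqref{tags} at $T=1$ shows that $\sum_p\tau(p)=\sum_p\tau'(p)$. Call this sum $S$.

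For $y\in\F_q^r$, let $\Lambda_\tau(y)$ be the concatenation, over all points $p$, of $\tau(p)$ copies of the word $(z(\lambda(y)))_\lambda$. Here $\lambda$ runs over the linear functionals vanishing on $p$. One such copy has weight $0$ if $y\in p$, and weight $e=\omega(q^{r-1}-q^{r-2})$ otherwise. So, if $y$ spans $p$,
\[w(\Lambda_\tau(y))=e\,(S-\tau(p))>0.\]
For $j\ge1$, let $C_{\tau,j}$ consist of the words formed by $ej$ copies of $x$ followed by $j$ copies of $\Lambda_\tau(y)$, where
\[x\in C,\qquad y\in\F_q^r,\qquad y_1=\varphi(x).\]
This is an $R$-linear code, parametrized injectively, and $C_{\tau',j}$ has the same length.

We compute $W$ and $\sum G$ for this code together. For $W$, put $T=t^{ej}$ and $\psi(x)=T^{w(x)}$. For $\sum G$, put $T=g^{ej}$ and $\psi(x)=G(x)^{ej}$. In either case let $\widetilde P=\sum_{C\setminus C'}\psi$ and $\widetilde Q=\sum_{C'}\psi$.

If $p\not\subseteq H$, each $x\in C\setminus C'$ is paired with exactly one nonzero $y\in p$. If $p\subseteq H$, each $x\in C'$ is paired with $q-1$ of them. The sum over $C_{\tau,j}$ is therefore
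\[\widetilde Q+T^S\Big(\widetilde P\sum_{p\not\subseteq H}T^{-\tau(p)}+(q-1)\widetilde Q\sum_{p\subseteq H}T^{-\tau(p)}\Big).\]
By \eqref{tags}, the sums for $\tau$ and $\tau'$ differ by
\begin{equation}\label{diff}
(q-1)\,T^SE(T)\,\big(\widetilde P\,Q(T)-\widetilde Q\,P(T)\big).
\end{equation}
In the first case $\widetilde P=P(T)$ and $\widetilde Q=Q(T)$, so \eqref{diff} vanishes. By (a), it vanishes in the second case too. There $\widetilde Q=Q(T)\ne0$ by induction, and $E(T)\ne0$ because $g^{ej}\ne1$. Hence
\[\sum_{x\in C\setminus C'}G(x)^{ej}=\sum_{x\in C\setminus C'}g^{ejw(x)}\qquad\text{for all }j\ge1.\]
Power sums determine a multiset in characteristic zero, and $e$-th roots in $\Gamma$ are unique. So the two multisets agree on $C\setminus C'$. By induction they agree on $C'$.
\end{proof}

Apply the lemma to $C=A$. It gives $K_a/K_0=g^{f(a)}$, where $f$ takes the same values as $w$, with the same multiplicities. These values have greatest common divisor $1$, so $g$ is a rational function. Write $g=\beta/\alpha$ with coprime polynomials satisfying $\alpha(0)=\beta(0)=1$.

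Taking $f(a)=d$ shows that $\alpha^d$ divides $K_0$. So there is a polynomial $\eta$ with
\[K_a=\eta\,\alpha^{d-f(a)}\beta^{f(a)}\qquad(a\in A).\]
Since $\sum_aK_a=|A|$, the polynomial $\eta$ is constant, and $\eta(0)=1$.

Factor $W_A(T)=\prod_{i=1}^d(1+c_iT)$ over $\mathbb C$. Summing the last display over $a$ gives $\prod_i(\alpha+c_i\beta)=|A|$. So every $\alpha+c_i\beta$ is constant. As $g\ne1$, the polynomial $\beta$ is not constant, so all $c_i$ have one value $c$. Now $dc$ is a coefficient of $W_A$, so $c$ is a nonnegative rational number. Also $(1+c)^d=|A|$. Thus $1+c=s$ is an integer, and
\[\alpha=1+(s-1)\xi,\qquad\beta=1-\xi\]
for a nonconstant polynomial $\xi$ with $\xi(0)=0$.

By Fourier inversion, each $t^{v(b)}$ is a linear combination of the $K_a$, and hence a polynomial in $\xi$. So $\deg\xi$ divides every $v(b)$, and $\deg\xi=1$. From $K_0(1)\ne0$ and $K_a(1)=0$ for $a\ne0$, we get $\beta(1)=0$. Thus $\xi=t$.

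It remains to identify $f$. Extend it additively to words. By Lemma \ref{rigid}, $f$ and $w$ have the same distribution on every code. List the elements of $A$ as $a_0,a_1,\dots$, and let $x$ be a word containing $a_i$ exactly $(d+1)^i$ times. The code $Rx$ gives some $u\in R$ with $f(x)=w(ux)$. Comparing digits in base $d+1$ gives $f(a)=w(ua)$ for all $a$. Since $f$ has only one zero, $u$ acts injectively on $A$. Nonunits of $R$ are nilpotent, so $u$ is a unit. This proves (c). \qed

\medskip
The following consequence was announced for chain rings by Wood \cite{W23}.

\begin{corollary}
Let $R$ be a finite local Frobenius ring, and $w$ a weight on $R$ that is invariant under multiplication by units. Then $w$ respects duality if and only if it is a multiple of the Hamming weight, or $R$ is $\Z/4$ or $\F_2[\epsilon]/(\epsilon^2)$ and $w$ is a multiple of the Lee weight.
\end{corollary}

\begin{proof}
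Divide $w$ by the greatest common divisor of its values, and identify $\widehat R$ with $R$ by a generating character. If $b\notin\soc R$, then $b+\soc R\subseteq(1+J)b$. So $w$ is constant on this coset, and the coset contributes $0$ to $K_1$. Hence $K_1=1-t^c$, where $c$ is the common weight of the nonzero elements of the socle.

The roots of $K_1$ are simple and have modulus $1$. So (c) forces $d=1$ or $c=d=s=2$. The first case is the Hamming weight. In the second, $|R|=4$ and $W_R=(1+t)^2$, which gives the Lee weight. Both weights satisfy (c).
\end{proof}

\section{Proof of Theorem \ref{C}}

Let $\chi$ be a nontrivial additive character of $\F_q$. For $M$ of rank $j$ put
\[P_i(j)=\sum_{\rk N=i}\chi(\langle M,N\rangle),\qquad K_j=\sum_iP_i(j)\,t^{w_i},\qquad f_j=K_j/K_0.\]
Formula \eqref{poisson} applies with $v=w$ and $G(x)=\prod_if_{\rk x_i}$.

If $w=1$ on the nonzero matrices, then $K_0=1+(|A|-1)t$ and $K_j=1-t$ for $j>0$. If $q=k=m=2$ and $(w_1,w_2)=(2,1)$, then
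\[K_0=(1+3t)^2,\qquad K_1=(1-t)^2,\qquad K_2=(1+3t)(1-t).\]
In both cases $G(x)$ is a function of $w(x)$. This proves sufficiency for all $\F_q$-linear codes. For necessity, assume that $W_C$ determines $W_{C^\perp}$ among $M_k(\F_q)$-linear codes.

\paragraph{Step 1: $f_1^{w_2}=f_2^{w_1}$.}
Work in the projective plane of $\F_q^3$. For each point $p$ and each line $\ell$, choose $3\times m$ matrices $\lambda_p$ and $\lambda_\ell$ with left kernels $p$ and $\ell$. Given a set $\Pi$ of three points, form a list of matrices containing
\begin{itemize}
\item $\lambda_p$ exactly $w_1$ times, for each $p\in\Pi$;
\item $\lambda_\ell$ exactly $3w_2+(w_1-w_2)|\Pi\cap\ell|$ times, for each line $\ell$.
\end{itemize}
The line multiplicities are positive, and their sum $L$ does not depend on $\Pi$. Let $C_\Pi$ consist of the words $(x\lambda)_\lambda$ with $x\in\F_q^{k\times3}$, where $\lambda$ runs through the list. This code is $M_k(\F_q)$-linear, has length $L+3w_1$, and is parametrized injectively.

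Let $S$ be the row space of $x$. The numbers $n_1,n_2$ of blocks of ranks $1$ and $2$ are as follows.
\begin{itemize}
\item If $S=0$ or $S=\F_q^3$, they do not depend on $\Pi$.
\item If $S$ is a point, they depend only on whether $S\in\Pi$. This is because $\sum_{\ell\ni S}|\Pi\cap\ell|$ is $3+q$ for $S\in\Pi$ and $3$ otherwise.
\item If $S$ is a line and $i=|\Pi\cap S|$, then $n_1=L-(3-i)w_2$ and $n_2=(3-i)w_1$.
\end{itemize}
In the last case the weight is $w_1L$ for every $i$. The number of $x$ with row space $S$ depends only on $\dim S$. Hence $W_{C_\Pi}$ does not depend on $\Pi$.

By hypothesis, neither does $\sum_{C_\Pi}G$. The first two cases contribute an amount independent of $\Pi$. Since $k\ge2$, the lines contribute a fixed nonzero multiple of
\[\sum_\ell\zeta^{|\Pi\cap\ell|},\qquad\zeta=f_1^{w_2}f_2^{-w_1}.\]
For three collinear points this sum is $\zeta^3+3q\zeta+q^2-2q$. For a triangle it is $3\zeta^2+3(q-1)\zeta+(q-1)^2$. The difference is $(\zeta-1)^3$, so $\zeta=1$.

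\paragraph{Step 2: solving this relation.}
The numbers $P_i(j)$ are symmetric in $k$ and $m$, so we may now assume $k\le m$. Delsarte's formula (\cite{D}, \cite[Appendix A]{R}) is
\[P_i(j)=\sum_l(-1)^{i-l}q^{ml+\binom{i-l}2}\gb{k-l}{k-i}_q\gb{k-j}{l}_q.\]
Let a prime denote the same quantities for $(k-1)\times(m-1)$ matrices. The rule $\gb al_q-\gb{a-1}l_q=q^{a-l}\gb{a-1}{l-1}_q$ gives
\begin{equation}\label{rec}
P_i(j)-P_i(j+1)=q^{k+m-j-1}P'_{i-1}(j)\qquad(1\le i\le k,\ 0\le j<k).
\end{equation}
Summing $\chi(\langle M,N\rangle)$ over pairs of ranks $1$ and $i$ gives $P_1(0)P_i(1)=P_i(0)P_1(i)$. Hence
\[P_i(1)=\theta_iP_i(0),\qquad\theta_i=\frac{q^{k+m-i}-q^k-q^m+1}{(q^k-1)(q^m-1)}.\]
Here $P_i(0)>0$, and
\begin{equation}\label{signs}
1=\theta_0>\dots>\theta_{k-1}>0>\theta_k=-\frac1{q^m-1},\qquad\sum_{i=0}^kP_i(1)=0.
\end{equation}
The analogous statements hold for the primed quantities.

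Put $\kappa=w_2/w_1$. For $j=1,2$, let $o_j\ge1$ be the order of vanishing of $K_j$ at $t=1$. Since $K_0(1)\ne0$, Step 1 gives $\kappa=o_2/o_1$. By \eqref{signs}, $K_1$ has at most one negative coefficient. Descartes' rule of signs gives $o_1\le2$. Thus $2\kappa$ is an integer.

Let $\delta=\min_{i\ge1}w_i$. Let $c<2\delta$ be a positive value of $w$, and put $I=\{i:w_i=c\}$. The coefficient of $t^c$ in $\log K_j$ is $\sum_{i\in I}P_i(j)$. Compare this coefficient in $\log f_2=\kappa\log f_1$, and use \eqref{rec}:
\begin{equation}\label{kappa}
\kappa=\frac{\sum_{i\in I}(P_i(0)-P_i(2))}{\sum_{i\in I}(P_i(0)-P_i(1))}
=1+\frac1q\cdot\frac{\sum_{i\in I}\theta'_{i-1}P'_{i-1}(0)}{\sum_{i\in I}P'_{i-1}(0)}.
\end{equation}
The last fraction is a weighted average of numbers in $[-1/(q^{m-1}-1),\,1]$. So $\kappa\in\{\frac12,1,\frac32\}$.

If $\kappa=1$, take $c=\delta$. Then $\sum_{i\in I}P'_{i-1}(1)=0$. Among the numbers $P'_{i-1}(1)$ with $1\le i\le k$, the last is negative, the others are positive, and their total is zero. So $I=\{1,\dots,k\}$, and $w$ is constant on the nonzero matrices.

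If $\kappa=\frac12$, then \eqref{kappa} forces $q(q^{m-1}-1)\le2$. So $q=m=k=2$ and $w_1=2w_2$.

If $\kappa=\frac32$, then \eqref{kappa} forces $q=2$ and $I=\{1\}$ for every admissible $c$. Taking $c=\delta$ gives $w_1=\delta$. But then $c=w_2=\frac32\delta$ is admissible, and its set $I$ contains $2$. This contradiction completes the proof. \qed

\end{document}
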